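\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{col}{Corollary}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\title{The sharp threshold for unbounded volume among low dilatation pseudo-Anosovs on punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $g\geq2$ and consider the pseudo-Anosov homeomorphisms of the genus $g$ surface with $n$ punctures whose entropy is at most $L\frac{\log n}{n}$. Li proved that their mapping tori have unbounded volume when $L\geq162g$. We prove that the volume is unbounded if and only if $L\geq2$. For $L\geq 2$ and all large $n$, the largest volume is $L\log n$ up to absolute constant factors. For $L<2$ the mapping tori are Dehn fillings of finitely many manifolds. In particular the entropy minimizers have bounded volume, which answers a question of Li.
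\end{abstract}

\section{Introduction}

Write $S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures, $\lambda(f)$ for the dilatation of an orientation-preserving pseudo-Anosov $f$, and $M_f$ for its mapping torus. Let $l_{g,n}$ be the least entropy $\log\lambda(f)$ on $S_{g,n}$. Penner \cite{penner} proved that $l_{g,0}$ has order $1/g$. Farb, Leininger and Margalit \cite{flm} proved that on closed surfaces, the pseudo-Anosovs of entropy at most $L/g$ have mapping tori which are Dehn fillings of finitely many manifolds. Their volumes are therefore bounded.

When $g\geq2$ is fixed and $n$ grows, Tsai \cite{tsai} proved that $l_{g,n}$ has order $\frac{\log n}{n}$; see also \cite{yazdi}. For infinitely many $n$, Kin and Takasawa \cite{kt} found examples of entropy $(2+o(1))\frac{\log n}{n}$, all coming from the magic manifold. The natural family in this setting is
\[
\Psi_{g,L}=\Big\{f:S_{g,n}\to S_{g,n}\ \Big|\ n\geq2,\ f\text{ pseudo-Anosov},\ \log\lambda(f)\leq L\tfrac{\log n}{n}\Big\}.
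\]

\begin{thm}[Li \cite{li}]
If $g\geq2$ and $L\geq162g$, then $\vol(M_f)$ is unbounded on $\Psi_{g,L}$.
\end{thm}

Li's proof uses special values of $n$ and gives no rate of growth. We find all $L$ for which the conclusion holds, and we find the rate. Let $V_{g,L}(n)$ be the largest value of $\vol(M_f)$ among the $f\in\Psi_{g,L}$ defined on $S_{g,n}$. Let $V_8$ be the volume of the regular ideal octahedron.

\begin{mthm}
There is an absolute constant $c_0>0$ such that the following hold for every $g\geq2$.
\begin{enumerate}
\item[(1)] If $L\geq2$, then for all sufficiently large $n$,
\[c_0L\log n\leq V_{g,L}(n)\leq10L\log n.\]
\item[(2)] If $L<2$, then the manifolds $M_f$, $f\in\Psi_{g,L}$, are Dehn fillings of finitely many hyperbolic 3-manifolds. Apart from finitely many conjugacy classes, they satisfy $\vol(M_f)\leq2V_8\log_2(8g-8)$.
\end{enumerate}
\end{mthm}

Li asked whether the volume remains unbounded if one keeps only the maps of least entropy. It does not.

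\begin{col}\label{cor}
For $g\geq2$ and all large $n$, every pseudo-Anosov on $S_{g,n}$ of entropy $l_{g,n}$ has $\vol(M_f)\leq2V_8\log_2(8g-8)$.
\end{col}

We in fact locate the transition more precisely. The largest volume jumps from bounded to order $\log n$ as the allowed entropy crosses the window
\[
\frac{2\log n-2\log\log n+O_g(1)}{n}.
\]

Our examples are twice-punctured torus bundles with one level curve removed. We create volume by stacking blocks with totally geodesic boundary, as Li does following Agol \cite{agol}. We take fibrations near the boundary of a fibered face, as Kin and Takasawa do. The gain comes from placing the blocks away from the removed curve. The stretching due to the blocks and the stretching due to the curve then add instead of multiplying.

For the converse we start, as Tsai does, from a short periodic orbit given by the Lefschetz formula. We count saddle connections issuing from this orbit, using the empty rectangles familiar from veering triangulations \cite{gueritaud,mt}. Below the threshold, the count forces the punctures to pass through an annulus one at a time. This gives a once-punctured torus in the mapping torus, and we show that its complement is a product away from one curve.

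Section 2 collects the results we cite. Section 3 reduces the Main Theorem to two sharper statements, which are proved in Sections 4 and 5. We do not know whether $V_{g,L}(n)/\log n$ converges when $L\geq2$.

\section{Background}

\subsection{Fibered 3-manifolds}

Our convention is $M_f=S\times[0,1]/(x,1)\sim(f(x),0)$. We pass freely between cusps and boundary tori. The manifold $M_f$ is hyperbolic exactly when $f$ is pseudo-Anosov \cite{otal}. On a fixed surface, only finitely many pseudo-Anosov conjugacy classes have dilatation below a given bound \cite{ivanov}.

We use the following standard facts about a pseudo-Anosov $f$ of dilatation $\lambda$; see \cite{flp}. The cyclic word length of the image of an essential nonperipheral simple closed curve under $f^{\pm J}$ has exponential growth rate $\lambda$. The closed surface $\bar S$ carries a flat structure in which $f$ multiplies horizontal lengths by $\lambda$ and divides vertical lengths by $\lambda$. In particular $f$ is $\lambda^2$-quasiconformal. No horizontal or vertical segment joins two periodic points. A point $z$ with $m(z)$ horizontal prongs has cone angle $m(z)\pi$ and $2m(z)$ quadrants, and $m(z)=1$ occurs only at punctures. We have $\sum_z(m(z)-2)=4g-4$. A fixed point has index $1-m(z)$ if its prongs are fixed, and index $1$ otherwise.

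\begin{thm}[Kojima--McShane \cite{km}]\label{km}
Every pseudo-Anosov $f$ on $S=S_{g,n}$ satisfies $\vol(M_f)\leq3\pi|\chi(S)|\log\lambda(f)$.
\end{thm}

\begin{thm}[Jaco--Shalen \cite{js}, Johannson \cite{jo}]\label{jsj}
Let $N$ be a compact orientable irreducible 3-manifold and $R\subset\partial N$ a compact incompressible surface. There is a $\pi_1$-injective submanifold $V\subset N$ with the following properties. Each component is a Seifert manifold, or an interval bundle meeting $R$ in its horizontal boundary. If $Y$ is a pair of pants, then every $\pi_1$-injective map $(Y\times[0,1],Y\times\{0,1\})\to(N,R)$ is homotopic, as a map of pairs, into $R$ or into $V$.
\end{thm}

\subsection{Hyperbolic geometry}

Let $\mathcal P,\mathcal Q$ be pants decompositions of a punctured surface $F$ with no curve in common. We call $F\times[0,1]\setminus(\mathcal P\times\{0\}\cup\mathcal Q\times\{1\})$ a \emph{block} over $F$. The first part of the next statement comes from Thurston's hyperbolization theorem \cite{morgan} and Adams' theorem on thrice-punctured spheres \cite{adams}. The second is from \cite[Lemma 2.3]{agol}.

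\begin{prop}\label{block}
Every block has a complete hyperbolic metric of finite volume whose boundary consists of totally geodesic thrice-punctured spheres. If $F$ is a once-punctured torus and the two curves meet once, the block is made from one regular ideal octahedron.
\end{prop}

Thrice-punctured spheres are rigid, so any gluing of blocks along their boundaries can be realized by isometries. We also need the collar lemma \cite{buser} and the following distortion theorem \cite[Chapter III]{ahlfors}.

\begin{thm}[Teichm\"uller]\label{teich}
A $K$-quasiconformal map of the sphere fixing $0,1,\infty$ moves each other point a distance at most $\log K$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$.
\end{thm}

\subsection{Dehn surgery}

A Dehn filling may leave some or all cusps unfilled. Hyperbolic Dehn filling does not increase volume \cite{thurston}. Surgery of slope $1/B$ on a level curve of a mapping torus, with the framing given by the fiber and a suitable sign convention, composes the monodromy with the $B$-th power of the Dehn twist about that curve.

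\begin{thm}[Futer--Kalfagianni--Purcell \cite{fkp}]\label{fkp}
Let $M$ be a complete hyperbolic 3-manifold of finite volume. Choose disjoint horoball neighborhoods of some of its cusps, and on each a slope of length at least $s>2\pi$. The filled manifold is hyperbolic, of volume at least $(1-(2\pi/s)^2)^{3/2}\vol(M)$.
\end{thm}

\section{Reduction}

\begin{thm}\label{above}
There is an absolute constant $c_0>0$, and for each $g\geq2$ a constant $C_g$, such that the following hold for all large $n$.
\begin{enumerate}
\item[(1)] Some pseudo-Anosov $f$ on $S_{g,n}$ has $\lambda(f)^n\leq C_g\,n/\log n$.
\item[(2)] If $C_g(n/\log n)^2\leq\Lambda\leq e^{\sqrt n}$, then some pseudo-Anosov $f$ on $S_{g,n}$ has $\lambda(f)^n\leq\Lambda$ and $\vol(M_f)\geq c_0\log\Lambda$.
\end{enumerate}
\end{thm}

\begin{thm}\label{below}
For each $g\geq2$ there is $\varepsilon>0$ such that the following holds for all large $n$. If $f$ is pseudo-Anosov on $S_{g,n}$ and $\lambda(f)^n\leq\varepsilon(n/\log n)^2$, then $M_f$ is a Dehn filling of a hyperbolic manifold glued from at most $2\log_2(8g-8)$ regular ideal octahedra.
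\end{thm}

\begin{proof}[Proof of the Main Theorem]
Membership in $\Psi_{g,L}$ means $\lambda(f)^n\leq n^L$. For $L\geq2$, the lower bound is Theorem \ref{above}(2) with $\Lambda=n^L$. The upper bound is Theorem \ref{km}, since $3\pi<10$.

For $L<2$, Theorem \ref{below} applies once $n$ is large. A bounded number of octahedra can be glued face to face in only finitely many ways. The remaining values of $n$ contribute finitely many conjugacy classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{above}(1), the minimizers satisfy the hypothesis of Theorem \ref{below} for large $n$.
\end{proof}

From now on $g$ is fixed. The symbols $C$ and $O(\cdot)$ involve constants that depend only on $g$ and may change from line to line.

\section{Proof of Theorem \ref{above}}

Put $r=2g-1$ and $\T=\R^2/\Z^2$. Let $c\subset\T$ be the curve $y=0$, and set
\[
A(x,y)=(-x,\,-2rx-y),\qquad \xi_0=rx-y,\qquad \xi_1=rx+y=\xi_0\circ A.
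\]
We regard $\xi_0,\xi_1$ both as maps $\T\to\R/\Z$ and as cohomology classes.

Let $\Sigma$ be $\T$ with $p\in\{1,2\}$ punctures off $c$, and place a base point just below $c$. Then $\pi_1\Sigma$ is free on the horizontal loop $a$, the upward vertical loop $b$ and, when $p=2$, a simple loop $e$ around one puncture. We choose $e$ to miss $c$ and to meet $a\cup b$ only at the base point. Fix a diffeomorphism $\phi_0$ of $\Sigma$ which fixes the base point and the punctures and is isotopic to $A$ on $\T$. When $p=1$, put $\phi=\phi_0$ and $K=0$.

When $p=2$, we allow a second choice of $\phi_0$, obtained by composing the first with the push of one puncture once around $\T$ vertically. Fix non-isotopic curves $\alpha,\beta\subset\Sigma$, independent of $g$, each bounding a disk that contains both punctures and misses $a\cup c$. Replacing $\phi_0$ by $\phi_0T_\beta$ if necessary, we may assume $\phi_0(\alpha)\neq\alpha$ for both choices. For $K\geq1$ put
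\[
\phi=\phi_0\,T_\alpha^{B'}\,T_\beta^{B}\,(T_\alpha^BT_\beta^B)^{K-1}\,T_\alpha^{B'}.
\]
Note that $\phi(a)=\phi_0(a)$ for every $K$. In both cases let
\[N_\phi=M_\phi\setminus(c\times\{1/2\}).\]

\begin{lem}\label{hyp}
There are absolute constants $B,v_0>0$ and a constant $B'$ depending on $g$ such that $N_\phi$ is hyperbolic and $\vol(N_\phi)\geq v_0K$.
\end{lem}

\begin{proof}
The curve $\phi_0(c)$ has homology class $(-1,-2r)$, so it is not isotopic to $c$. If $p=1$, then $N_\phi$ is a single block glued to itself, and Proposition \ref{block} applies.

Let $p=2$. Remove from $M_{\phi_0}$ a level copy of $c$ and the $2K+1$ curves $\alpha,\beta,\dots,\beta,\alpha$ at successive levels. Stretch the cusp of $c$ vertically across all these levels. The resulting manifold is then a union of $2K$ copies of the block of $(\alpha,\beta)$ over $\Sigma\setminus c$, and one block over $\Sigma$ for the pair $\{c,\alpha\}$, $\phi_0\{c,\alpha\}$. It is hyperbolic of volume at least $2Kv_0$, where $v_0$ is the volume of the first block. We recover $N_\phi$ by filling the $2K+1$ cusps, with slope $1/B'$ on the two outermost and $1/B$ on the others.

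Each of these cusps consists of two rank one cusps of adjacent blocks. Choose its horoball neighborhood by prescribing a small length for the longitude. Embeddedness and disjointness can be checked in each block. So one absolute length works for all inner cusps, and a length depending on $g$ works for the outer two. The inner cusp tori, with their meridians and longitudes, have finitely many shapes, independent of $g$ and $K$. The outer two do not depend on $K$. Choose $B$ and $B'$ so that all slopes have length at least $4\pi$. Theorem \ref{fkp} applies, and $(3/4)^{3/2}>1/2$.
\end{proof}

The space $\Sigma\times[0,1]\setminus(c\times\{1/2\})$ is homotopy equivalent to two copies of $\Sigma$ glued along $\Sigma\setminus c$, and $\pi_1(\Sigma\setminus c)=\langle a,e,b^{-1}ab\rangle$. Write the upper copy of $b$ as $\mu b$, so that $\mu$ is a meridian of $c$. Let $t$ be the suspension of the base point. By van Kampen's theorem, $\pi_1N_\phi$ has generators $a,b,e,\mu,t$ and relations
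\begin{equation}\label{rel}
\mu=a\mu a^{-1},\quad a=t\phi(a)t^{-1},\quad e=t\phi(e)t^{-1},\quad b=\mu^{-1}t\phi(b)t^{-1}.
\end{equation}
Here and below, $e$ is omitted when $p=1$.

\begin{lem}\label{fib}
If $n\geq C(K+1)$, then for a suitable choice of $\phi_0$ the manifold $N_\phi$ fibers with fiber $S_{g,n}$. The class $\xi$ of the fibration satisfies
\[
\xi(a)=r,\quad\xi(b)=-1,\quad\xi(e)=0,\quad\xi(\mu)=2,\quad\xi(t)=\ell,
\]
where $\ell=n/p+O(1)$.
\end{lem}

\begin{proof}
Let $\bar N$ be the mapping torus of $A:\T\to\T$, minus a thin open tube around $c\times\{1/2\}$. Cut along the level $z=0$, it becomes $(\R/\Z)\times Q$, where $Q$ is a pair of pants with coordinates $(y,z)$. Choose a smooth $\theta':Q\to\R/\Z$ equal to $-y$ near $z=0$ and to $y$ near $z=1$. For any integer $j$, the function
\[\theta=rx+\theta'(y,z)+jz\]
descends to $\bar N$, because $\xi_0\circ A=\xi_1$. It is a fibration since $\partial\theta/\partial x\neq0$. After cutting, a fiber covers $Q$ with degree $r$, so it has Euler characteristic $-r$. On $\partial\bar N$ the periods of $\theta$ are $r$ and $2$, which are coprime. Thus the fiber is connected with one boundary circle, and its genus is $g$.

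The manifold $N_\phi$ is the complement in $\bar N$ of a closed braid with $p$ strands. We draw the braiding in the levels $[3/4,1]$, with strands of speed $O(K+1)$ as functions of $z$. For $j\geq C(K+1)$ the strands are transverse to the fibers of $\theta$, so $N_\phi$ fibers. The twists about $\alpha$ and $\beta$ take place in disks and do not change the homology classes of the strands or of $t$. Hence $\xi(t)=j+O(1)$, and the fiber has $pj+n_*$ punctures, where $n_*$ depends only on $\phi_0$. When $p=2$, the two choices of $\phi_0$ give values of $n_*$ that differ by one.
\end{proof}

Let $f$ be the monodromy of this fibration. It is pseudo-Anosov by Lemma \ref{hyp}.

\begin{lem}\label{dil}
There is an absolute constant $C_0\geq2$ with the following property. Let $\lambda=e^h$, where $h>0$ is small in terms of $g$. If $\lambda^\ell\geq C\max\{1/h,\,C_0^K\}$, then $\lambda(f)\leq\lambda$.
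\end{lem}

\begin{proof}
Consider the infinite cyclic cover, determined by $\xi$, of the presentation complex of \eqref{rel}. Its fundamental group is $\pi_1S_{g,n}$. Its vertices are the integers, and each generator $s$ has a lift $s_j$ running from $j$ to $j+\xi(s)$.

For a word $w$ in $a,b,e$, lift $w$ starting at $0$ and let $\|w\|$ be the sum of $\lambda^{-j}$ over the edges $s_j$ traversed. Put $\|\phi\|=\max_s\|\phi(s)\|$, where $s\in\{a,b,e\}$. Define the same quantity for the twists using the class $\xi_1$, which they preserve. These quantities are submultiplicative under substitution of words. For small $h$, those of $T_\alpha^B$ and $T_\beta^B$ are at most twice the corresponding word lengths, which are absolute constants. Since $\phi(a)=\phi_0(a)$, we obtain
\[
\|\phi\|\leq C\,C_0^K,\qquad\|\phi(a)\|\leq C.
\]

Give the edge $s_j$ the weight $\omega_s\lambda^{-j}$, where
\[
\omega_t=0,\qquad\omega_a=1,\qquad\omega_\mu=\frac3{1-\lambda^{-1}},\qquad\omega_b=\omega_e=\omega=8\omega_\mu.
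\]
By hypothesis we may assume $\lambda^2\leq2$, $\lambda^\ell\geq4\|\phi\|$ and $\lambda^\ell\geq2\omega\|\phi(a)\|$. Replace an edge $s_j$, $s\neq t$, by the lift of the right side of its relation in \eqref{rel}. The new path has weight at most $\lambda^{-j}$ times
\[
\begin{array}{ll}
2+\lambda^{-r}\omega_\mu\leq\omega_\mu-1&\text{if }s=\mu,\\
\lambda^{-\ell}\omega\|\phi(a)\|\leq1/2&\text{if }s=a,\\
\lambda^{-\ell}\omega\|\phi\|\leq\omega/4&\text{if }s=e,\\
\lambda^2(\omega_\mu+\lambda^{-\ell}\omega\|\phi\|)\leq3\omega/4&\text{if }s=b.
\end{array}
\]
So each replacement lowers the total weight by at least $\lambda^{-j}/2$.

Take a loop representing an essential nonperipheral simple closed curve, and let $J$ be large. Replace edges $s_j$ with $s\neq t$ and $j<J$ for as long as possible. The process stops, since each step lowers the weight by at least $\lambda^{-J}/2$. At the end, all edges other than lifts of $t$ have index in $[J,J+D]$, with $D$ independent of $J$. The weight bound shows that their number is at most a constant times $\lambda^J$. After cancelling backtracks, the runs of $t$-edges between them have bounded length.

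Now translate by $-J$. The image of our curve under $f^{\pm J}$ is represented by a loop in a fixed finite subgraph, of length at most a constant times $\lambda^J$. Hence $\lambda(f)\leq\lambda$.
\end{proof}

We can now prove Theorem \ref{above}. For (1), take $p=1$ and define $\lambda$ by $\lambda^n=C_gn/\log n$. For large $n$ we have $h\geq\frac{\log n}{2n}$ and $\lambda^\ell\geq\lambda^n/2\geq C_g/(4h)$. So Lemma \ref{dil} applies if $C_g$ is large.

For (2), take $p=2$, $\lambda=\Lambda^{1/n}$ and $K=\lfloor\log\Lambda/(4\log C_0)\rfloor$. Then $K\leq\sqrt n$, so Lemma \ref{fib} applies. Also $\frac{\log n}{n}\leq h\leq n^{-1/2}$ and $\lambda^\ell\geq\Lambda^{1/2}/2$. This last number is at least $\sqrt{C_g}/(2h)$, while $C_0^K\leq\Lambda^{1/4}$. Lemma \ref{dil} gives $\lambda(f)^n\leq\Lambda$, and Lemma \ref{hyp} gives the volume bound with $c_0=v_0/(8\log C_0)$. \qed

\section{Proof of Theorem \ref{below}}

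Write $\lambda=\lambda(f)=e^h$. We take $\varepsilon\leq1$, so the hypothesis gives
\begin{equation}\label{small}
h\leq\frac{2\log n}{n},\qquad\lambda^n\leq\frac{4\varepsilon}{h^2}.
\end{equation}
The constants $C$ below do not depend on $\varepsilon$, and $n$ is always large. We view $f$ as a homeomorphism of the closed flat surface $\bar S$.

\begin{lem}\label{lef}
There is $1\leq q\leq C$ with the following property. Let $\mathcal O$ be the set of points $z$ with $m(z)\geq2$ that are fixed by $f^q$ together with their prongs. Then $\sum_{z\in\mathcal O}(m(z)-1)\geq2g-2$.
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_{2g}$ be the eigenvalues of $f$ on $H_1(\bar S)$. Their product is $1$. By Dirichlet's approximation theorem, some $q\leq C$ has $\cos\arg\mu_i^q>1-\frac1{2g}$ for all $i$. The trace of $f^q$ then exceeds $(1-\frac1{2g})\sum|\mu_i|^q\geq2g-1$. So the Lefschetz number of $f^q$ is at most $2-2g$. Fixed points outside $\mathcal O$ have nonnegative index.
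\end{proof}

Let $\gamma$ consist of one orbit in $\mathcal O$, together with a second if there is one. Let $P$ be the union of $\gamma$ and the punctures. Call $z$ \emph{singular} if $z\in P$ or $m(z)\neq2$. Define
\[
\kappa(z)=\begin{cases}m(z)-1&z\in P,\\ m(z)-2&z\notin P,\end{cases}
\]
and extend $\kappa$ additively to sets. Then $\kappa\geq0$ and
\begin{equation}\label{budget}
\kappa(\bar S)=4g-4+|P|=n+O(1).
\end{equation}

A \emph{spoke} is a saddle connection, oriented away from a point of $\gamma$, that is the diagonal of an immersed rectangle with horizontal and vertical sides and no singular point inside. The spokes in a given quadrant form an $f^q$-invariant staircase: their endpoints $(x_i,y_i)$, $i\in\Z$, have $x_i$ increasing and $y_i$ decreasing, and $[0,x_{i+1}]\times[0,y_i]$ has no singular point inside. Thus two consecutive spokes are sides of an immersed triangle whose only singular points are its vertices. The slope of its third side has the opposite sign.

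Put $\rho=1-\lambda^{-q}\leq qh$. A spoke of width $x$ and height $y$ is \emph{central} if $\rho<x/y<1/\rho$.

\begin{lem}\label{cross}
Central spokes do not cross themselves or each other.
\end{lem}

\begin{proof}
Develop the rectangles $R,R'$ of two crossing spokes into the plane, starting from the crossing point. Neither contains an endpoint of the other's diagonal. It follows that one of them, say $R'$, passes through $R$ from bottom to top, while $R$ passes through $R'$ from side to side. Let their dimensions be $x\times y$ and $x'\times y'$.

One horizontal side of $R$ lies on a prong issuing from $\gamma$. It crosses $R'$ between distances $x_1<x_2\leq x$ from its origin. The side of $R'$ at $x_1$ ends at a singular point. Apply $f^q$, which preserves the prong. We find a singular point on the same side of the prong, at horizontal position $\lambda^qx_1$ and at a smaller height. It is not inside $R'$, so $\lambda^qx_1\geq x_2$. Hence $x'=x_2-x_1\leq\rho x$.

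The same argument with $f^{-q}$ and a vertical side of $R'$ gives $y\leq\rho y'$. So $x/y\geq\rho^{-2}x'/y'$, and the spokes cannot both be central.
\end{proof}

In each $f$-orbit of quadrants at $\gamma$, pick a spoke minimizing $xy$. The map $f$ multiplies $x/y$ by $\lambda^2$. We can therefore choose
\[\ell=\lfloor h^{-1}\log(1/\rho)\rfloor-2q-2\]
consecutive iterates of this spoke which are central, and whose neighbors in their staircases are central too. Call these spokes \emph{chosen}. If $\varepsilon$ is small, \eqref{small} gives
\begin{equation}\label{excess}
2\ell\geq n+h^{-1}-O(1).
\end{equation}
By \eqref{budget}, any estimate $\kappa(\bar S)\geq2\ell-O(1)$ is thus a contradiction. Let $a(z)$ be the number of chosen spokes that end at $z$.

\begin{lem}\label{angle}
Every singular point satisfies $a(z)\leq m(z)-1$.
\end{lem}

\begin{proof}
Consider a chosen spoke ending at $z=(x_0,y_0)$. Its two neighbors end in the strictly convex region $xy\geq x_0y_0$. Hence the two triangles adjacent to the spoke have total angle greater than $\pi$ at $z$. It suffices to show that all these corners are disjoint.

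No central spoke meets the interior of one of our triangles. Otherwise it would cross one of the two sides that are spokes, contrary to Lemma \ref{cross}, or it would end at their common origin, although they are consecutive.

Suppose that two corners at $z$ overlap, and follow a ray from $z$ in the overlap. In both triangles the side opposite $z$ is a central spoke. By the previous paragraph, the ray reaches these two sides at the same moment. This holds for an open set of rays, so the triangles and their corners coincide. The origin of the spokes is the unique vertex whose two sides have slopes of equal sign. So the two corners come from the same side of the same chosen spoke.
\end{proof}

In particular $a(z)\leq2\kappa(z)$ and $a(z)\leq\kappa(z)+1$, and $a(z)\leq\kappa(z)$ for $z\in P$.

Call a quadrant \emph{positive} if it follows a horizontal prong counterclockwise, and \emph{negative} otherwise. There are equally many orbits of each kind. Four or more orbits would give $4\ell\leq2\kappa(\bar S)$, which is impossible. So $\gamma=\mathcal O$ is a single orbit, and $f$ permutes its horizontal prongs cyclically. Let $m\geq2$ be their number at each point, and let $k=m|\gamma|$, a divisor of $q$. Lemma \ref{lef} says that
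\begin{equation}\label{euler}
k-|\gamma|\geq2g-2.
\end{equation}
The map $f^k$ turns spokes clockwise in positive quadrants and counterclockwise in negative ones.

\begin{lem}\label{arcs}
There is an arc $\alpha$ from a positive to a negative quadrant at $\gamma$, with interior missing $P$, that has the following properties. The arcs $\alpha_j=f^j(\alpha)$, $0\leq j\leq2k$, have disjoint embedded interiors. For $0\leq j\leq k$, the arcs $\alpha_j$ and $\alpha_{j+k}$ bound a complementary disk $D_j$ on the right of $\alpha_j$. This disk contains exactly one point of $P$, which is not in $\gamma$.
\end{lem}

\begin{proof}
Let $e_j=f^j(e_0)$ and $e_j'=f^j(e_0')$, $0\leq j<\ell$, be the chosen spokes in positive and negative quadrants. Let $z_j,z_j'$ be their endpoints, and let $Z,Z'$ be the orbits of these points. Put $J=2g+k+3$.

\emph{Step 1: the number $\nu=|Z|$ satisfies $\nu\leq Jk$ or $\nu\geq\ell-Jk$, and likewise for $Z'$.} Suppose not. The $J$ arcs $e_{ik}\cup e_{ik+\nu}$, $0\leq i<J$, have disjoint interiors. Their ends form two separate fans, and they occur in the same clockwise order in both. The ribbon graph with these fans as its two vertices has at most two boundary components. Its genus is $\lfloor(J-1)/2\rfloor>g$, which is impossible.

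\emph{Step 2: $Z=Z'$, this orbit has at least $\ell-Jk$ points, and they are three-pronged points outside $P$.} If $|Z|\leq Jk$, then $a\leq\kappa+1$ shows that $\kappa(Z)$ is at least the number of chosen spokes ending in $Z$, minus $Jk$. Otherwise $\kappa(Z)\geq|Z|\geq\ell-Jk$. The same holds for $Z'$. Thus we get $\kappa(\bar S)\geq2\ell-O(1)$ if $Z\neq Z'$, or if $Z=Z'$ and $|Z|\leq Jk$. We also get it if $Z=Z'$ lies in $P$, or if its points have at least four prongs.

\emph{Step 3: the disks.} Decrease $\ell$ by at most $Jk$, so that $\ell\leq|Z|$. Then the $z_j$ are distinct, and so are the $z'_j$. There are at most two integers $\delta$ with $|\delta|<\ell$ for which $z_j=z'_{j+\delta}$. The number of distinct endpoints is
\[2\ell-\sum_\delta(\ell-|\delta|).\]
For each such $\delta$ we have $\ell-|\delta|$ arcs $\alpha_j=e_j\cup e'_{j+\delta}$.

Suppose $\ell-|\delta|>Jk$, and take $J$ of these arcs with indices in a progression of step $k$. They occur in opposite orders at their two ends. So each consecutive pair forms a boundary walk of their union, and there are at most two other boundary walks. The union has Euler characteristic at most $2-J$, so its complement contains at least $J-2g$ disks. At most $k$ of them meet $\gamma$. Hence some pair $\alpha_j,\alpha_{j+k}$ bounds an open disk $D_j$ missing $\gamma$. Applying powers of $f$, we get such a disk for every pair $\alpha_j,\alpha_{j+k}$ in our range.

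No chosen spoke starts in $D_j$, enters it at a corner in $\gamma$, or crosses its boundary. So the $D_j$ are components of the complement of all chosen spokes. They are distinct, also for different $\delta$, because each has exactly one corner in a positive quadrant.

\emph{Step 4: the count.} The derivative of $f^k$ is $O(h)$-close to an isometry. So the quadrilateral $D_j$ has angles $O(h)$ at its two corners in $\gamma$. Its angles at $z_j$ and $z_{j+k}$ lie on the right of $\alpha_j$ and on the left of $f^k(\alpha_j)$, so they sum to $3\pi+O(h)$. The Gauss--Bonnet formula gives $\sum_{z\in D_j}(m(z)-2)=-1$, that is,
\[\kappa(D_j)=|P\cap D_j|-1.\]
There are at least $\sum_\delta(\ell-|\delta|)-O(1)$ disks. If each had $\kappa\geq1$, the disks and the endpoints together would give $\kappa(\bar S)\geq2\ell-O(1)$. So for some $\delta$ with $\ell-|\delta|>Jk$, each disk contains exactly one point of $P$. Reindexing gives the lemma.
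\end{proof}

These arcs determine the form of $f$ on the closed surface.

\begin{lem}\label{closed}
We have $k\leq4g-4$. The surface $\bar S$ is the union of a subsurface $X$, whose components have negative Euler characteristic, and $d$ annuli, where $d$ divides $k$. Moreover:
\begin{enumerate}
\item[(1)] On $\bar S$, the map $f$ is isotopic to a map $\bar f$ that has order $k$ on $X$ and permutes the annuli cyclically. The map $\bar f^k$ is a nonzero power of a Dehn twist on each annulus.
\item[(2)] There is a component $v$ of $\partial X$ such that, after an isotopy in $\bar S\setminus P$, the curves $v$ and $f^d(v)$ bound an annulus containing exactly one point of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $\Gamma=\alpha_0\cup\dots\cup\alpha_{k-1}$ has one end in each quadrant at $\gamma$. So incoming and outgoing edges alternate at each vertex. Pushing $\alpha_k$ across $D_0$ isotopes $f$ to a map $\bar f$ with $\bar f(\alpha_j)=\alpha_{j+1}$, where indices are now taken modulo $k$. We may assume that $\bar f$ has order $k$ on a thin neighborhood $X$ of $\Gamma$. Each component of $\partial X$ runs only along right sides of edges, or only along left sides. The components of each kind form one $\bar f$-orbit.

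Let $U$ be the union of the components of $\bar S\setminus\Gamma$ that meet a right side. If $U$ met no left side, then $f(U)$ would be $U$ with $D_0\cup\alpha_k$ removed. It would contain fewer points of $P$ than $U$ does, which is absurd. So every component of $\bar S\setminus X$ has boundary of both kinds, and none is a disk. But $\chi(\bar S\setminus X)=2-2g+k-|\gamma|\geq0$ by \eqref{euler}. Hence all components are annuli, and $2g-2=k-|\gamma|\geq k/2$. Each of their boundary circles runs along $k/d$ edges.

By equivariance there are $s,s'$ such that $\alpha_j$ is followed by $\alpha_{j+s}$ along right boundaries and by $\alpha_{j+s'}$ along left boundaries. These successors leave through the two quadrants adjacent to the end of $\alpha_j$. Since $m\geq2$, we have $s\not\equiv s'\pmod k$. The edges orient the two boundary circles of an annulus in parallel. The map $\bar f^s$ rotates one circle by one edge, and the other by a different amount modulo a full turn. So $\bar f^{sk}$, and with it $\bar f^k$, twists the annulus nontrivially. This proves (1).

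Let $v$ be the right boundary along the edges $\alpha_0,\alpha_d,\dots,\alpha_{k-d}$. Then $f^d(v)$ is obtained from $v$ by pushing one arc across $D_0$. This proves (2).
\end{proof}

A map that is nearly conformal can only twist along a long cylinder. We use this to find many parallel curves with the property in (2).

\begin{lem}\label{cyl}
There is a conformally embedded cylinder $W=(\R/\Z)\times I$, with core isotopic to $v$ in $\bar S$, whose horizontal circles $u_y$ satisfy the following.
\begin{enumerate}
\item[(1)] We have $|I|\geq1/(Ch)$, and the middle third of $W$ contains at least $1/(Ch)$ points of $P$.
\item[(2)] If $u_y$ misses $P$, then $u_y$ and $f^d(u_y)$ bound an annulus $A$ containing exactly one point of $P$. The annuli $A,f(A),\dots,f^{d-1}(A)$ are disjoint.
\item[(3)] The points of $P\cap W$ have distinct heights. If $u_y$ and $u_{y'}$ lie just below and just above one of them, then $f^d(u_y)$ is isotopic to $u_{y'}$ in $\bar S\setminus P$. In particular $P\cap W$ lies in one $f$-orbit.
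\end{enumerate}
\end{lem}

\begin{proof}
Identify the annular cover of $\bar S$ corresponding to $v$ conformally with $(\R/\Z)\times(-H,H)$. Let $F$ be the lift of $f^d$, which preserves each end. Let $\hat P$ be the preimage of $P$.

Put $J=\lceil1/h\rceil$. The lift of $f^{kJ}$ has the same boundary values as the lift of the multitwist $\bar f^{kJ}$. It therefore sends each vertical segment to a path of horizontal displacement at least $J-2$. Comparing extremal lengths gives $(J-2)^2/(2H)\leq\lambda^{2kJ}\cdot2H$. Thus $H\geq1/(Ch)$. By the collar lemma, the part $|y|\leq0.9H$ embeds in $\bar S$, and the corresponding collars for the $d$ annuli are disjoint.

Extend $F$ by reflection to a $\lambda^{2d}$-quasiconformal map of $(\R/\Z)\times\R\cong\mathbb C^*$. Let $\tau(\zeta)$ be the height of $F(\zeta)$ minus the height of $\zeta$. Apply Theorem \ref{teich} to $w\mapsto F(w\zeta')/F(\zeta')$. The hyperbolic density of $\mathbb C\setminus\{0,1\}$ is bounded below on bounded sets. So $|\tau(\zeta)-\tau(\zeta')|\leq\eta$ whenever the heights $y,y'$ of $\zeta,\zeta'$ differ by at most one, where $\eta=Ch$. In general,
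\begin{equation}\label{lip}
|\tau(\zeta)-\tau(\zeta')|\leq\eta\,(1+|y-y'|).
\end{equation}
Since $\tau=0$ at heights $\pm H$, we have $|\tau|\leq\eta(1+H)=o(H)$. The same estimate, applied to the lift of $f^j$ for $0<j<d$, shows that $f^j$ carries the part $|y|\leq H/2$ into the $j$-th collar.

For a simple core curve $u$ missing $\hat P$, count with signs the points of $\hat P$ between $u$ and $F(u)$. As $F(\hat P)=\hat P$, the result does not depend on $u$. By Lemma \ref{closed}(2) it is $\pm1$, and we orient the height so that it is $1$. Write $\tau(y)=\tau(0,y)$. Then every interval
\begin{equation}\label{hit}
[\,y,\ y+\tau(y)+\eta\,],\qquad|y|\leq H/2,
\end{equation}
contains the height of a point of $\hat P$.

Call $y_0\in[-H/4,H/4]$ \emph{slow} if $\tau(y_0)\leq\eta$. In that case, by \eqref{lip} and \eqref{hit}, each interval $y_0+[s,s+\eta(3+s)]$ with $0\leq s\leq h^{-1/2}$ contains the height of a point of $\hat P$. So the number of points with height in $[y_0,y_0+h^{-1/2}]$ is at least $\log(1/h)/(Ch)$. This is at least $n/C$ by \eqref{small}. The embedded collar contains at most $n+O(1)$ points. Hence the slow heights are covered by $O(1)$ intervals of length $2h^{-1/2}=o(H)$. There is therefore an interval $I\subset[-H/4,H/4]$ of length at least $H/C$ with no slow height.

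Now (1) follows from \eqref{hit} and $|\tau|\leq\eta(1+H)$. For $y\in I$, the curve $F(u_y)$ lies entirely above $u_y$, so exactly one point lies between them. This gives (2). If $y$ is just below the height of a point of $\hat P$, then that point is the only one between $u_y$ and $F(u_y)$. The annulus between $u_{y'}$ and $F(u_y)$ then misses $\hat P$, which gives (3).
\end{proof}

Let $n_0\leq n+O(1)$ be the period of the orbit that contains $P\cap W$.

\begin{lem}\label{sigma}
If $\varepsilon$ is small, then $W\cap f^{n_0}(W)$ contains an arc $\sigma$ that joins two distinct points of $P$ and otherwise misses $P$.
\end{lem}

\begin{proof}
The height function on $W$ has Dirichlet energy $|I|$. Its composition with $f^{-n_0}$ has energy at most $\lambda^{2n_0}|I|$. The area formula and the Cauchy--Schwarz inequality give
\[
\int_I\!\int_I\#\big(u_y\cap f^{n_0}(u_{y'})\big)\,dy\,dy'=\int_{W\cap f^{n_0}(W)}\big|dy\wedge d(y\circ f^{-n_0})\big|\leq\lambda^{n_0}|I|.
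\]
Choose subcylinders $W_1,W_2\subset W$ at random, with lower ends uniform in the lower third of $I$ and upper ends uniform in the upper third, all independently. For some choice, $\partial W_1$ and $f^{n_0}(\partial W_2)$ are transverse and meet in at most $C\lambda^{n_0}/|I|$ points. By \eqref{small} this is at most $C\varepsilon/h$. So $W_1\cap f^{n_0}(W_2)$ has at most $4+C\varepsilon/h$ components.

This intersection contains all points of $P$ in the middle third of $W$, since $f^{n_0}$ fixes them. There are at least $1/(Ch)$ such points. For small $\varepsilon$, two of them lie in the same component.
\end{proof}

Let $S=\bar S\setminus P$, let $M$ be the mapping torus of $f|_S$, and let $\xi\in H^1(M)$ be the class of the fibration. The manifold $M$ is hyperbolic, and $M_f$ is a Dehn filling of it. Take $u=u_y$ and $A$ as in Lemma \ref{cyl}(2). Place $A$ in a fiber and add the annulus swept out by $u$ in time $d$. This gives an embedded once-punctured torus $\Sigma\subset M$. It is incompressible, because a compression would make its peripheral curve nullhomotopic. A simple closed curve $b\subset\Sigma$ has $|\xi(b)|=d\cdot i(b,u)$. Let $M_\Sigma$ be $M$ cut along $\Sigma$, and let $R_-,R_+$ be the two copies of $\Sigma$ in its boundary.

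\begin{lem}\label{window}
There is a $\pi_1$-injective embedding $Y\times[0,1]\subset M_\Sigma$, where $Y$ is a pair of pants, with $Y\times\{0\}\subset R_-$ and $Y\times\{1\}\subset R_+$.
\end{lem}

\begin{proof}
Let $w$ be an endpoint of $\sigma$. Let $\Pi<\pi_1S$ be the free group of rank two carried by a neighborhood of $\sigma$, based near $w$.

In the cyclic cover $S\times\R$, one lift $\hat\Sigma$ of $\Sigma$ consists of the annuli $f^{di}(A)$, $i\in\Z$, at successive heights, joined by vertical annuli. By Lemma \ref{cyl}(3), $W\setminus P$ is isotopic into a union of consecutive annuli $f^{di}(A)$. So $\hat\Sigma$ carries $\Pi$, based at a boundary circle around $w$. Since $\sigma\subset f^{n_0}(W)$, the translate of $\hat\Sigma$ by the $n_0$-th power of the deck transformation also carries $\Pi$, based at the translated circle. These two circles are consecutive lifts of $\partial\Sigma$ along the cusp of $w$. Indeed, $\partial\Sigma$ is connected and $w$ has period $n_0$.

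In the universal cover of $M$ we thus get two $\Pi$-invariant lifts of $\Sigma$ in the boundary of one lift of $M_\Sigma$, covering $R_-$ and $R_+$. Since $M_\Sigma$ is aspherical, this yields a $\pi_1$-injective map $Y\times[0,1]\to M_\Sigma$ with one end in each of $R_\pm$. By Theorem \ref{jsj} it is homotopic into a component of the characteristic submanifold. That component is not a Seifert manifold with nontrivial regular fiber, because $M$ is hyperbolic and $\Pi$ is nonabelian. So it is an interval bundle with nonabelian fundamental group. It meets both $R_-$ and $R_+$, so it is a product. Restrict it to a $\pi_1$-injective pair of pants in its base.
\end{proof}

It remains to identify $M$. The boundary of the pair of pants in $R_\pm$ consists of the peripheral curve and two copies of a nonseparating curve $a_\pm$. The product matches the two peripheral curves. Otherwise $a_+$ would be homotopic in $M$ to a loop around a puncture. Then $\xi(a_+)=0$, so $a_+=u$, whereas $u$ is nonperipheral in $S$.

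Let $M'\subset M$ be the union of $Y\times[0,1]$ and a product neighborhood of $\Sigma$. By what we have just shown, $M'$ is the exterior of one level curve in a once-punctured torus bundle. Each boundary torus of $M'$ carries a nontrivial element of $\pi_1M$, so it bounds a solid torus or a cusp neighborhood in $M$. This region lies outside $M'$, because $M'$ carries a nonabelian subgroup. Hence $M$ is a Dehn filling of $M'$.

To bound $i(a_\pm,u)$, fill in the points of $P$. Then $\Sigma$ becomes a torus isotopic to the suspension of $v$, and $M_\Sigma$ becomes the mapping torus of $\bar f|_X$. This is a Seifert manifold over an orbifold of negative Euler characteristic, and its regular fibers have $|\xi|=k$. The product contains an incompressible annulus from $a_-$ to $a_+$. It joins different boundary tori, so it is essential, and hence isotopic to a union of fibers. Therefore $|\xi(a_\pm)|=k$, and
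\[1\leq i(a_\pm,u)=k/d\leq4g-4.\]

Regard $u$ as the vertex $1/0$ of the Farey graph of $\Sigma$. A fraction with denominator $j\geq2$ has a neighbor with denominator at most $j/2$. So there is a path from $a_-$ through $u$ to $a_+$ of length at most
\[2\big(1+\log_2(4g-4)\big)=2\log_2(8g-8).\]
Drill its interior vertices out of $M'$, at successive levels in the product neighborhood of $\Sigma$. The result is a union of blocks, one for each edge of the path. By Proposition \ref{block}, each block is made from one regular ideal octahedron. The manifolds $M'$, $M$ and $M_f$ are successive Dehn fillings of this union, and Theorem \ref{below} is proved. \qed

\end{document}
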